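\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{introcor}[introthm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hu}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\Nm}{\operatorname{Nm}}
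\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cvol}{\widetilde{\operatorname{vol}}}

\title{Subvarieties through the cusps and sparsity of rational points on Hilbert modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X_1(\eta)$ be an $n$-dimensional Hilbert modular variety whose torsion level $\eta$ has norm $|\eta|>4^n$. We prove that over any number field $K$ it has $O_\epsilon(B^{\delta+\epsilon})$ points of log-canonical height at most $B$, where
\[
\delta=C_n[K:\Q]\,|\eta|^{-2/n}.
\]
Memariansorkhabi obtained such a bound with $|\eta|^{-1/(2n)}$ in place of $|\eta|^{-2/n}$. The new power of $|\eta|$ is the one that the volume of $X_1(\eta)$ imposes on the first step of the determinant method.

The geometric input is that every noncompact $m$-dimensional subvariety has log-canonical degree $\gg_n|\eta|^{2m/n}$, and the factor $2$ in this exponent is optimal. Compact subvarieties are handled by descent. We also obtain the optimal exponent in the geometric torsion theorem for degenerating families with real multiplication, over bases of any dimension.
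\end{abstract}

\maketitle

\section*{Introduction}

Merel \cite{Mer}, completing work of Mazur and Kamienny, proved that the order of a torsion point on an elliptic curve over a number field is bounded in terms of the degree of the field. The torsion conjecture predicts such a bound in every dimension. For abelian varieties with real multiplication, it is a statement about rational points on Hilbert modular varieties.

Let $F$ be a totally real field of degree $n$, and let $\eta\subset\OO_F$ be an ideal of norm $|\eta|$. The variety $X_1(\eta)$ classifies $n$-dimensional abelian varieties with an action of $\OO_F$ and a point with annihilator $\eta$. According to the conjecture, $X_1(\eta)(K)$ is empty once $|\eta|$ is large in terms of $n$ and $[K:\Q]$. Memariansorkhabi \cite{Mem} showed that these sets become sparse. Let $L$ be the log-canonical bundle, let $H_L$ be an associated absolute multiplicative height, and put
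\[
N_{\eta,K}(B)=\#\{x\in X_1(\eta)(K):H_L(x)\le B\},\qquad
\delta(\eta,K)=\limsup_{B\to\infty}\frac{\log\max\{1,N_{\eta,K}(B)\}}{\log B}.
\]
For $|\eta|\ge5^n$ and $\eta$ prime to the discriminant of $F$, \cite[Theorem C]{Mem} gives
\[
\delta(\eta,K)\le\sqrt5\,n(n+3)[K:\Q]\,|\eta|^{-1/(2n)}.
\]
It rests on the estimate $\deg_LZ:=L^m\cdot Z\gg_n|\eta|^{m/(2n)}$ for $m$-dimensional subvarieties $Z$. Our first result strengthens that estimate.

\begin{introthm}[Theorems \ref{cusp} and \ref{all}]\label{A}
There is an effective constant $c_n>0$, depending only on $n$, with the following property. Let $|\eta|>4^n$, and let $Z\subset X_1(\eta)$ be a closed irreducible subvariety of dimension $m\ge1$. Then $\deg_LZ\ge(c_n|\eta|^{1/n})^m$. If $Z$ is not compact, then
\[
\deg_LZ\ge\bigl(c_n|\eta|^{2/n}\bigr)^m .
\]
\end{introthm}

Up to a constant depending on $F$, the second bound is attained by $X_1(\eta)$ itself and by the Hilbert modular varieties of subfields of $F$ (Remark \ref{sharp}).

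The \emph{canonical volume} $\cvol_Z$ of a complex variety $Z$ is the volume of the canonical bundle on a smooth projective model. Following \cite{Mem}, a family over $Z$ has \emph{no isotrivial directions} if its moduli map is generically finite onto its image. We say that the family \emph{degenerates} if this image is not relatively compact in the moduli space.

\begin{introcor}[Section \ref{canonical}]\label{B}
Let $Z$ be an integral complex quasi-projective variety of dimension $m\ge1$, and put $v=\max\{1,\cvol_Z\}$. Let $A\to Z$ be an abelian scheme of relative dimension $n$, with real multiplication by $\OO_F$ and no isotrivial directions. The annihilator $\eta$ of any torsion section satisfies $|\eta|\ll_n v^{n/m}$. If the family degenerates, then
\[
|\eta|\ll_n v^{n/(2m)} .
\]
\end{introcor}

The order of the section is at most $|\eta|$. The bound stated in \cite[Remark 4.8]{Mem} is $|\eta|\ll_nv^{2n}$, and the proof there gives $|\eta|\ll_nv^{2n/m}$.

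Our main result is that rational points obey the stronger of the two exponents in Theorem~\ref{A}, whatever the degrees of the compact subvarieties may be.

\begin{introthm}[Theorem \ref{main}]\label{C}
If $|\eta|>4^n$, then for every number field $K$,
\[
\delta(\eta,K)\le C_n[K:\Q]\,|\eta|^{-2/n},\qquad C_n=\frac{n(n+3)}{2c_n}.
\]
\end{introthm}

\begin{remark*}[\textbf{The limit of the method}]
Since $\deg_LX_1(\eta)\ll_F|\eta|^2$, the very first application of the determinant method (Theorem \ref{broberg}) already costs an exponent $\gg_F[K:\Q]\,|\eta|^{-2/n}$. So no further degree estimate can improve the dependence on $\eta$ by this route. We do not prove that $\delta(\eta,K)=0$. Nor do we decide whether the second bound of Theorem~\ref{A} holds for compact subvarieties. The constant $c_n$ has not been optimized, so the gain over \cite{Mem} is for $|\eta|$ large in terms of $n$.
\end{remark*}

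\subsection*{Previous results and comparison}
\begin{enumerate}[leftmargin=*]
\item \textbf{Embedded balls and horoballs.}
Hwang--To \cite{HT} bound the volume of a subvariety in an embedded ball, and Bakker--Tsimerman \cite{BT} do so in an embedded horoball. These are the volume estimates used in \cite{Mem}. On the modular curve $X_1(\ell)$, with $\ell$ prime, embedded balls and horoballs have area $O(\ell)$, while the total area is of order $\ell^2$. To reach the optimal exponent we work with regions that do not embed.

\item \textbf{Geometric torsion.}
Over curves, the geometric torsion conjecture was proved in \cite{BT} for real multiplication, and in general by Looper--Yap \cite{LY} and by Gao--Gu \cite{GG}. The formulation through the canonical volume is due to Memariansorkhabi. Corollary \ref{B} combines his comparison of volumes with Theorem \ref{A}.

\item \textbf{The determinant method and \'etale covers.}
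We use the method of Bombieri--Pila \cite{BP} and Heath-Brown \cite{HB} in the form given by Broberg \cite{Bro}. Ellenberg--Venkatesh \cite{EV} combined it with descent to obtain uniform bounds on curves. Ellenberg--Lawrence--Venkatesh \cite{ELV} and Brunebarbe--Maculan \cite{BM} used covers to prove subpolynomial growth of $S$-integral points for fixed $S$; see also \cite{Chi} on towers of coverings. As explained in \cite[Remark 5.6]{Mem}, this descent does not apply directly to rational points of $X_1(\eta)$. We apply it to compact subvarieties only, with a set $S$ that grows with $B$.

\item \textbf{Finiteness.}
By \cite[Corollary B]{Mem}, the Bombieri--Lang conjecture implies that $X_1(\eta)(K)$ is finite when $|\eta|>(2\pi)^{2n}$, which would supersede Theorem \ref{C} in that range. In December 2026 Alp\"oge announced a proof of Vojta's conjecture, and with it of Bombieri--Lang. According to \cite[\S1.4]{Tur}, the announcement gives statements without proofs. We make no use of it.
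\end{enumerate}

\subsection*{Strategy of proofs}
Theorem \ref{A}: Suppose that $Z$ reaches a cusp. We lift $Z$ to the quotient of $\Hu^n$ by the translations at that cusp. High in the cusp, Lelong's inequality gives a Monge--Amp\`ere mass of order $|\eta|^{2m/n}$. Integration by parts, as in the Chern--Levine--Nirenberg inequalities \cite{CLN}, bounds this mass by a weighted volume in a layer far below the embedded horoball. The multiplicity with which the layer covers $X_1(\eta)$ is controlled by counting vectors in a coset of a lattice, and it can be large where that lattice has a short vector. The main point is to choose a test function that is plurisubharmonic on this bad set, so that the bad set contributes nothing. The test function is modelled on the non-divergence functions of Eskin--Margulis--Mozes \cite{EMM}.

Theorem \ref{C}: We run the induction of \cite{ELV,BM} and stop at each subvariety of degree smaller than $(c_n|\eta|^{2/n})^m$. By Theorem \ref{A} such a subvariety is compact. Its points of height at most $B$ are then integral outside a common set of $O(\log B/\log\log B)$ primes. The torsion point provides a tower of covers whose Galois groups are $p$-groups, and each of these has only $B^{o(1)}$ relevant twists. As a result the subvariety contributes $B^{o(1)}$ points.

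\section{Hilbert modular varieties}\label{background}

We use the conventions of \cite[\S1]{Mem}. In Sections \ref{background}--\ref{canonical}, subvarieties are closed, irreducible and of positive dimension. Unless indicated otherwise, implied constants in these sections are effective and depend only on $n$.

\subsection{The level group}
Let $\sigma_1,\dots,\sigma_n$ be the real embeddings of $F$. We write $|\fm|$ for the norm of a fractional ideal $\fm$. Fix a nonzero ideal $\fa\subset\OO_F$ and put
\[
M=\OO_F\oplus\fa,\qquad
J=\begin{pmatrix}\eta&\fa^{-1}\\ \eta\fa&\eta\end{pmatrix}\subset\operatorname{End}(M).
\]
The module $J$ is closed under multiplication, and its elements have trace in $\eta$. We have
\[
\Gamma:=\Gamma_1(\eta)=(1+J)\cap\SL_2(F),\qquad X:=X_1(\eta)=\Gamma\backslash\Hu^n .
\]
The group $\Gamma$ is the stabilizer in $\SL(M)$ of an element of $M/\eta M$, so its index is at most $|\eta|^2$. We assume throughout that $|\eta|>4^n$. Then $\Gamma$ acts freely on $\Hu^n$ \cite[Lemma 1.2]{Mem}.

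\subsection{Degree and hyperbolic volume}
The Baily--Borel compactification $X^*$ adds to $X$ finitely many cusps, indexed by $\Gamma\backslash\PP^1(F)$. Write $y_j=\operatorname{Im}z_j$. If a cusp is moved to $\infty$ by an element of $\SL_2(F)$, the images of the sets $\{y_1\cdots y_n>c\}$ form a basis of its punctured neighborhoods.

Let $\overline X$ be a smooth projective toroidal compactification with boundary $D$, and let $L=K_{\overline X}+D$. Put $\omega=\sum_j\omega_j$, where $\omega_j=\sqrt{-1}\,dz_j\wedge d\bar z_j/(2y_j^2)$. If $Z\subset X$ has dimension $m$ and closure $\overline Z\subset\overline X$, then by Mumford's theory of good metrics (see \cite[\S1.3]{Mem}),
\begin{equation}\label{degvol}
\deg_LZ=L^m\cdot\overline Z=(2\pi)^{-m}\int_Z\omega^m .
\end{equation}
In particular $\deg_LZ$ is a positive integer.

\subsection{The lattice attached to a cusp}
For $z\in\Hu^n$ and a column vector $v=(v_1,v_2)\in F^2$, set
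\[
\|v\|_{z,j}^2=\frac{|\sigma_j(v_1)-\sigma_j(v_2)z_j|^2}{y_j},\qquad
\cN_z(v)=\prod_j\|v\|_{z,j}^2 .
\]
Each $\|\cdot\|_{z,j}$ is a Euclidean norm of determinant one on $F^2\otimes_{\sigma_j}\R$, and $\|\gamma v\|_{\gamma z,j}=\|v\|_{z,j}$ for $\gamma\in\SL_2(F)$. By Hadamard's inequality,
\begin{equation}\label{hadamard}
\cN_z(v)\,\cN_z(v')\ge\bigl(\Nm\det(v,v')\bigr)^2 .
\end{equation}
We also write $\|\cdot\|_{z,j}$ for the operator norm. Thus $\|\gamma\|_{z,j}=e^{d(z_j,(\gamma z)_j)/2}$, where $d$ is the hyperbolic distance.

For $v\ne0$, let $\nu_v$ be the nilpotent endomorphism $v'\mapsto\det(v,v')v$. It satisfies $\|\nu_v\|_{z,j}=\|v\|_{z,j}^2$. The stabilizer of $v$ in $\Gamma$ consists of the elements $1+\lambda\nu_v$ with $\lambda\in F$ and $\lambda\nu_v\in J$.

\begin{lemma}\label{lattice}
Let $0\ne v_0\in F^2$, and put $M'=Jv_0$ and $\mathfrak l=\{\lambda\in F:\lambda\nu_{v_0}\in J\}$. Let $\fm$ be the fractional ideal generated by the determinants of pairs of vectors in $M'$. Then:
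\begin{enumerate}[label=\textup{(\roman*)}]
\item $M'$ is a $\Gamma$-stable $\OO_F$-lattice of rank two, and $\Gamma v_0\subset v_0+M'$;
\item $M'\cap Fv_0\subset\OO_Fv_0$;
\item $\mathfrak l\fm\subset\eta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from $\Gamma\subset1+J$ and $JJ\subset J$. If $kv_0\in M'$, then $k$ is an eigenvalue of an endomorphism of $M$, so it is integral. This is (ii). For (iii), write $v_0=(a,c)$. Then
\[
M'=(a\eta+c\fa^{-1})\oplus\eta(a\fa+c\OO_F),\qquad
\fm=\eta\,(a^2\eta\fa+ac\,\OO_F+c^2\fa^{-1}).
\]
Since $\nu_{v_0}=\left(\begin{smallmatrix}-ac&a^2\\-c^2&ac\end{smallmatrix}\right)$, every $\lambda\in\mathfrak l$ satisfies $\lambda a^2\in\fa^{-1}$, $\lambda ac\in\eta$ and $\lambda c^2\in\eta\fa$. Hence $\lambda\fm\subset\eta^2$.
\end{proof}

\section{Potential-theoretic preliminaries}

The aim of this section is Proposition \ref{mass}, which replaces the Hwang--To inequality in our argument. We put $d^c=\sqrt{-1}(\bar\partial-\partial)$.

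\subsection{A test function}
Call a function on $\Hu$ a \emph{gauge} if it is a positive multiple of $\operatorname{Im}(\gamma z)$ with $\gamma\in\SL_2(\R)$, or of $1-|\zeta(z)|^2$ with $\zeta$ a biholomorphism onto the unit disc. Direct computation shows that a gauge $u_j(z_j)$ satisfies $dd^c\log u_j=-\omega_j$ and $d\log u_j\wedge d^c\log u_j\le\omega_j$.

\begin{definition}
A \emph{potential} is a function $f(z)=\sum_j\log u_j(z_j)$ on $\Hu^n$, where the $u_j$ are gauges. A \emph{depth function} is a function $g=\max\{0,\sup_ig_i\}$, where the $g_i$ are potentials and the sets $\{g_i>0\}$ are pairwise disjoint.
\end{definition}

For example, $z\mapsto\log(c/\cN_z(v))$ is a potential for $c>0$ and $v\neq0$. Every potential satisfies
\begin{equation}\label{potential}
dd^cf=-\omega,\qquad df\wedge d^cf\le n\omega,\qquad |f(z)-f(w)|\le\sum_jd(z_j,w_j).
\end{equation}
The last inequality also holds for depth functions.

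\begin{lemma}\label{test}
There are constants $b,b_1,C\ge1$, depending only on $n$, with the following property. For each potential $f$ and depth function $g$, there is a smooth function $\Theta$ on $\Hu^n$, whose value depends only on the values of $f$ and $g$, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Theta\le C$ everywhere, and $\Theta<0$ on $\{f\le0\}$;
\item $dd^c\Theta\ge-C\,\mathbf 1_{\{f\le b,\ g\le b\}}\,\omega$ on $\{f\ge0\}$;
\item $\Theta\ge1/2$ on $\{f\ge b_1,\ g\le b\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta=1/(16n)$. Fix a smooth nondecreasing function $\chi$ with $\chi(t)=1$ for $t\le1$ and $\chi(t)=e^{4\beta t}$ for $t\ge2$. Put $P=e^{-\beta f}$ and $E=\chi(g)$. Locally $E$ equals either $1$ or some $\chi(g_i)$, so it is smooth. By \eqref{potential},
\[
dd^cP\ge\beta P\omega,\qquad dd^c(P^2)\le(2\beta+4n\beta^2)P^2\omega\le3\beta P^2\omega .
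\]
On $\{g>2\}$ we have locally $PE=e^h$ with $h=4\beta g_i-\beta f$, and therefore
\[
dd^c(PE)=PE\,(dd^ch+dh\wedge d^ch)\le(-3\beta+25n\beta^2)PE\,\omega\le-\beta PE\,\omega .
\]
On $\{g\le2\}$ we have $E\ll1$ and, by \eqref{potential}, $dd^c(PE)\le O(1)P\omega$. So there is $a=a(n)\ge1$ such that $dd^c(PE)\le\beta P(a-E)\omega$ everywhere. Define
\[
\Theta=1+aP-PE-(a+1)P^2 .
\]
The three inequalities combine to give
\[
dd^c\Theta\ge\beta P\bigl(E-3(a+1)P\bigr)\omega .
\]

If $P\ge1$ then $\Theta\le-P^2$, and if $P\le1$ then $\Theta\le1+a$. This proves (i). On $\{f\ge0\}$ we have $P\le1\le E$, so $dd^c\Theta\ge-3\beta(a+1)\omega$. Moreover $dd^c\Theta\ge0$ there unless both $P>1/(3a+3)$ and $E<3a+3$. These two conditions bound $f$ and $g$ by a constant $b$, which proves (ii). Finally, $E\le\chi(b)$ on $\{g\le b\}$, so (iii) holds for $b_1$ large.
\end{proof}

\subsection{A mass inequality}
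We consider a subgroup $\Lambda\subset\Gamma$ and gauges $u_j(z_j)$ of one of the following two kinds.
\begin{itemize}
\item \emph{Cusp case:} after conjugating $\Gamma$, the group $\Lambda$ is a full lattice of real translations, and $u_j=r_jy_j$ with $r_j>0$.
\item \emph{Ball case:} $\Lambda$ is trivial, and $u_j=U(1-|\zeta_j|^2)$ with $U>0$ and disc coordinates $\zeta_j$.
\end{itemize}
Put $f=\sum_j\log u_j$ and $u=\min_ju_j$, and let $g$ be a $\Lambda$-invariant depth function. Inside $\Lambda\backslash\Hu^n$, define
\[
\cK=\{0\le f\le b,\ g\le b\},\qquad
\cK(k)=\cK\cap\{e^{k_j}\le u_j<e^{k_j+1}\text{ for all }j\}\quad(k\in\Z^n).
\]
If $\cK(k)$ is nonempty, then
\begin{equation}\label{slab}
-n\le k_1+\dots+k_n\le b .
\end{equation}

\begin{proposition}\label{mass}
Suppose that for every $k$ the fibers of $\cK(k)\to X$ have at most $\mu$ points. Let $Z\subset X$ be an $m$-dimensional subvariety, and let $\widetilde Z$ be its preimage in $\Lambda\backslash\Hu^n$. Then every smooth plurisubharmonic function $\varphi$ on $\Lambda\backslash\Hu^n$ with $-u\le\varphi\le0$ satisfies
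\[
\int_{\widetilde Z\cap\{f\ge nb_1,\ g\le b\}}(dd^c\varphi)^m\ll\mu\deg_LZ .
\]
\end{proposition}

\begin{proof}
Put $\Omega_i=\{f\ge ib_1,\ g\le b\}$ and $\cK_i=\Omega_i\cap\{f\le ib_1+b\}$, so that $\cK_0=\cK$. Let $\ell=\sum_jy_j$ in the cusp case and $\ell=0$ in the ball case. In both cases $\ell$ is nonnegative and pluriharmonic, and the sets $\{f\ge0,\ \ell\le c\}$ are compact in $\Lambda\backslash\Hu^n$. Fix a smooth convex function $\kappa$ that vanishes on $(-\infty,0]$ and satisfies $0\le\kappa'\le1$ and $\kappa(1/2)>0$.

For $0\le i<m$, let $\Theta_i$ be the function that Lemma \ref{test} attaches to $f-ib_1$ and $g$. For $\epsilon>0$, put $\theta=\kappa(\Theta_i-\epsilon\ell)$. By Lemma \ref{test}(i), $\theta$ has compact support contained in $\{f\ge ib_1\}$. By convexity and Lemma \ref{test}(ii),
\[
dd^c\theta\ge\kappa'(\Theta_i-\epsilon\ell)\,dd^c\Theta_i\ge-C\,\mathbf 1_{\cK_i}\,\omega .
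\]
The current $T_i=[\widetilde Z]\wedge(dd^c\varphi)^i\wedge\omega^{m-1-i}$ is closed and positive. Since $0\le-\varphi\le u$, integration by parts gives
\[
\int\theta\,dd^c\varphi\wedge T_i=\int(-\varphi)(-dd^c\theta)\wedge T_i\le C\int_{\cK_i}u\,\omega\wedge T_i .
\]
Let $\epsilon\to0$. By monotone convergence and Lemma \ref{test}(iii),
\[
\int_{\widetilde Z\cap\Omega_{i+1}}(dd^c\varphi)^{i+1}\wedge\omega^{m-1-i}
\ll\int_{\widetilde Z\cap\cK_i}u\,(dd^c\varphi)^i\wedge\omega^{m-i}.
\]
We have $\cK_i\subset\Omega_i$, and $u\le e^{f/n}\ll1$ on $\cK_i$. So these inequalities can be chained for $i=m-1,\dots,0$, and they yield
\[
\int_{\widetilde Z\cap\Omega_m}(dd^c\varphi)^m\ll\int_{\widetilde Z\cap\cK}u\,\omega^m
\le\mu\sum_ke^{1+\min_jk_j}\int_Z\omega^m .
\]
Here $k$ runs over the vectors satisfying \eqref{slab}. For these vectors $\min_jk_j\le b$, and $O((1+|t|)^n)$ of them have $\min_jk_j=t$. Hence the sum is $O(1)$. We conclude by \eqref{degvol} and the inclusion $\Omega_n\subset\Omega_m$.
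\end{proof}

To bound the left side from below we use Lelong's inequality \cite[Chapter III, \S5]{Dem}. If $W$ is a closed analytic subset of pure dimension $m$ in the ball $\{|\xi|<r\}\subset\mathbb C^n$ and $0\in W$, then
\begin{equation}\label{lelong}
\int_W(dd^c|\xi|^2)^m\gg r^{2m}.
\end{equation}

\section{Hyperbolic volume estimates}

The two theorems of this section together give Theorem \ref{A}.

\begin{theorem}\label{cusp}
Every noncompact $m$-dimensional subvariety $Z\subset X$ satisfies $\deg_LZ\gg|\eta|^{2m/n}$.
\end{theorem}

\begin{proof}
The closure of $Z$ in $X^*$ contains a cusp. Represent it by $v_0\in F^2$, let $\Lambda$ be the stabilizer of $v_0$ in $\Gamma$, and take $M'$, $\mathfrak l$, $\fm$ from Lemma \ref{lattice}. Transport all these data by an element of $\SL_2(F)$ that sends $v_0$ to $(1,0)$. The conclusions of the lemma are unchanged. Now $\|v_0\|_{z,j}^2=1/y_j$, and $\Lambda$ acts by the translations $z_j\mapsto z_j+\sigma_j(\lambda)$ with $\lambda\in\mathfrak l$.

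Define
\[
g(z)=\max\Bigl\{0,\ \sup_{v\in M'\setminus Fv_0}\log\frac{|\fm|}{\cN_z(v)}\Bigr\}.
\]
Since $\cN_z(kv)=\Nm(k)^2\cN_z(v)$, the supremum over each line of $F^2$ is attained at a vector that does not depend on $z$. By \eqref{hadamard}, two different lines cannot both give a positive value. So $g$ is a depth function, and it is $\Lambda$-invariant. The numbers $\det(v_0,v)$ with $v\in M'$ lie in a fixed fractional ideal. Hence \eqref{hadamard} also shows that $g(z)=0$ when $y_1\cdots y_n$ is large.

Choose $z^0\in\Hu^n$ above a point of $Z$, and put
\[
U=(|\fm|\,y_1^0\cdots y_n^0)^{1/n},\qquad r_j=U/y_j^0,\qquad u_j=r_jy_j .
\]
Because $Z$ reaches the cusp, we may take $U$ as large as we wish. We are in the cusp case of Proposition \ref{mass}, with $\prod_jr_j=|\fm|$ and $f(z)=\log(|\fm|/\cN_z(v_0))$.

\smallskip
\emph{The multiplicity.} Let $w\in\Hu^n$ lie above a point of $\cK(k)$. Then
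\begin{equation}\label{separated}
\cN_w(v')\ge e^{-b}|\fm|\qquad\text{for all }0\ne v'\in M'.
\end{equation}
For $v'\notin Fv_0$ this follows from $g(w)\le b$. For $v'\in Fv_0$ it follows from $f(w)\le b$ and Lemma \ref{lattice}(ii).

The points of $\cK(k)$ in the same fiber as $w$ have the form $\Lambda\gamma w$, and distinct points give distinct vectors $v=\gamma^{-1}v_0\in v_0+M'$. These vectors satisfy
\[
\|v\|_{w,j}^2=\frac{r_j}{u_j(\gamma w)}\le R_j^2,\qquad R_j^2:=r_je^{-k_j},
\]
and $\prod_jR_j^2\le e^n|\fm|$ by \eqref{slab}. Thus they lie in the unit ball of the norm $\max_j\|\cdot\|_{w,j}/R_j$ on $\R^{2n}$. By \eqref{separated}, their mutual distances in this norm are at least $e^{-(b+n)/(2n)}$. So there are $O(1)$ of them, and Proposition \ref{mass} applies with $\mu\ll1$.

\smallskip
\emph{The mass.} Put $\rho=|\eta|^{2/n}$ and $\xi_j=r_j(z_j-z_j^0)$. A nonzero $\lambda\in\mathfrak l$ translates $\xi$ by $(r_j\sigma_j(\lambda))_j$, and Lemma \ref{lattice}(iii) gives
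\[
\prod_j|r_j\sigma_j(\lambda)|=|\lambda\fm|\ge\rho^n .
\]
So some coordinate moves by at least $\rho$. For large $U$, the Euclidean ball $\mathcal B=\{|\xi|<\rho/2\}$ therefore embeds in $\Lambda\backslash\Hu^n$. Its hyperbolic diameter is $O(\rho/U)$, while $f(z^0)=n\log U$ and $g(z^0)=0$. Hence $\mathcal B\subset\{f\ge nb_1,\ g\le b\}$ for large $U$.

Let $s=U/\rho$ and
\[
\varphi=-\Bigl(U^{-s}+\sum_ju_j^{-s}\Bigr)^{-1/s}.
\]
The function $(\sum_i x_i^{-s})^{-1/s}$ is concave on the positive orthant. So $\varphi$ is a convex function of $y$, and hence plurisubharmonic. Clearly $-u\le\varphi\le0$. With $t=\operatorname{Im}\xi/\rho$ we have $u_j=U(1+t_j/s)$, and
\[
\frac{\varphi+U}{\rho}=s\Bigl(1-\Bigl(1+\sum_j(1+t_j/s)^{-s}\Bigr)^{-1/s}\Bigr)
\longrightarrow\log\Bigl(1+\sum_je^{-t_j}\Bigr)
\]
as $s\to\infty$, in the $C^2$ norm on $\{|t|\le1\}$. The limit has positive definite Hessian. Thus $dd^c\varphi\gg\rho^{-1}dd^c|\xi|^2$ on $\mathcal B$ for large $U$. Proposition \ref{mass} and \eqref{lelong} now give
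\[
\deg_LZ\gg\int_{\widetilde Z\cap\mathcal B}(dd^c\varphi)^m\gg\rho^{-m}\rho^{2m}=|\eta|^{2m/n}.\qedhere
\]
\end{proof}

\begin{theorem}\label{all}
Every $m$-dimensional subvariety $Z\subset X$ satisfies $\deg_LZ\gg|\eta|^{m/n}$.
\end{theorem}

\begin{proof}
Since $\deg_LZ\ge1$, we may assume that $|\eta|$ is large in terms of $n$. For a nonzero nilpotent element $\nu=\lambda\nu_v$ of $J$, put
\[
\cR_z(\nu)=\prod_j\|\nu\|_{z,j}=|\Nm\lambda|\,\cN_z(v).
\]
If $\nu'=\lambda'\nu_{v'}\in J$ is nonzero and has a different kernel, then $\tr(\nu\nu')=-\lambda\lambda'\det(v,v')^2$ is a nonzero element of $\eta$. So $\cR_z(\nu)\cR_z(\nu')\ge|\eta|$ by \eqref{hadamard}. As in the previous proof, it follows that
\[
g(z)=\max\Bigl\{0,\ \sup_\nu\log\frac{|\eta|^{1/2}}{\cR_z(\nu)}\Bigr\}
\]
is a depth function. It is $\Gamma$-invariant.

The function $g$ vanishes somewhere on $Z$ (compare \cite[Theorem 3.1]{Mem}). Otherwise $-g$ would be a negative smooth function on $Z_{\rm reg}$ with $dd^c(-g)=\omega$. It would extend to a plurisubharmonic function on a smooth compactification of $Z_{\rm reg}$, and so be constant, which is impossible. Choose $z^0$ above $Z$ with $g(z^0)=0$. We use the ball case of Proposition \ref{mass}, with
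\[
\zeta_j=\frac{z_j-z_j^0}{z_j-\overline{z_j^0}},\qquad(16eU)^n=e^{-b-1}|\eta| .
\]
The gauges are then
\begin{equation}\label{ballgauge}
u_j=\frac{U}{\cosh^2(d(z_j,z_j^0)/2)}=\frac{4Uy_jy_j^0}{|z_j-\overline{z_j^0}|^2}.
\end{equation}

We claim that each $\cK(k)$ injects into $X$. Suppose that $w$ and $\gamma w$ lie in $\cK(k)$, with $1\ne\gamma\in\Gamma$. By \eqref{ballgauge} and the triangle inequality, $\|\gamma\|_{w,j}\le4Ue^{-k_j}$. Hence $|\sigma_j(\tr\gamma-2)|\le16Ue^{-k_j}$, and \eqref{slab} gives
\[
|\Nm(\tr\gamma-2)|\le(16eU)^n<|\eta| .
\]
As $\tr\gamma-2\in\eta$, the trace is $2$. So $\nu=\gamma-1$ is a nonzero nilpotent element of $J$.

Choose coordinates in which $\gamma$ is the translation $z_j\mapsto z_j+\lambda_j$, so that $\|\nu\|_{z,j}=|\lambda_j|/y_j$. For each $j$, one of the points $w_j$ and $w_j+\lambda_j$ is at Euclidean distance at least $|\lambda_j|/2$ from $\overline{z_j^0}$. By \eqref{ballgauge}, $\|\nu\|_{w,j}\|\nu\|_{z^0,j}\le16Ue^{-k_j}$. Therefore
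\[
\cR_w(\nu)\,\cR_{z^0}(\nu)\le(16eU)^n=e^{-b-1}|\eta| .
\]
But $g(w)\le b$ and $g(z^0)=0$ make the left side at least $e^{-b}|\eta|$. This proves the claim.

Take $\varphi=-(\sum_ju_j^{-1})^{-1}$, so that $-u\le\varphi\le0$. It is a convex nondecreasing function of the plurisubharmonic functions $-u_j$, so it is plurisubharmonic. The function $\varphi/U$ depends only on $\zeta$, and it equals $-1/n+|\zeta|^2/n^2+O(|\zeta|^4)$. So there is $r=r(n)>0$ such that on $\{|\zeta|<r\}$ we have
\[
dd^c\varphi\gg U\,dd^c|\zeta|^2,\qquad g\le1,\qquad f\ge n\log U-1\ge nb_1 .
\]
Proposition \ref{mass} and \eqref{lelong} give $\deg_LZ\gg U^m\gg|\eta|^{m/n}$.
\end{proof}

\begin{remark}[\textbf{Sharpness}]\label{sharp}
Let $F'\subset F$ be a subfield of degree $m$. Take $\fa=\OO_F$ and $\eta=\eta'\OO_F$ with $\eta'\subset\OO_{F'}$. The diagonal map $\Hu^m\to\Hu^n$ induces a finite map to $X$ from the variety $X_1(\eta')$ attached to $F'$. It pulls $\omega$ back to $n/m$ times the corresponding form on $\Hu^m$. The image is thus a noncompact $m$-dimensional subvariety of degree $O_F(|\eta'|^2)=O_F(|\eta|^{2m/n})$. The canonical volume of $X_1(\eta')$ obeys the same bound. So the exponents in Theorem \ref{cusp} and in the second part of Corollary \ref{B} are best possible whenever $m$ divides $n$.
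\end{remark}

\section{Canonical volume}\label{canonical}

We pass from degrees to canonical volumes as in \cite[\S4]{Mem}, using two results from there. The first rests on Brunebarbe's Arakelov inequality, and the second on \cite[Theorem E]{BT}.

\begin{proposition}[{\cite[Proposition 4.2 and Lemma 4.6]{Mem}}]\label{quoted}
Let $|\eta|>(4\pi)^{2n}$, and let $Z\subset X$ be an $m$-dimensional subvariety. Then $\cvol_Z\ge n^{-m}\vol\bigl((L-nD)|_{\overline Z}\bigr)$, and $(L-2nD)|_{\overline Z}$ is big.
\end{proposition}

\begin{proof}[Proof of Corollary \ref{B}]
We may assume that $|\eta|>(4\pi)^{2n}$. After shrinking $Z$, the family and its section define a map $Z\to X_1(\eta)$ for a suitable $\fa$, and this map is generically finite onto its image \cite[\S4]{Mem}. Let $Z'$ be the closure of the image. The ramification formula gives $\cvol_Z\ge\cvol_{Z'}$.

We have $L-nD=\frac12L+\frac12(L-2nD)$, and $L$ is nef. Adding a big class does not decrease the volume, so Proposition \ref{quoted} gives
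\[
v\ge\cvol_{Z'}\ge(2n)^{-m}\deg_LZ' .
\]
If the family degenerates, then $Z'$ is not compact. Theorems \ref{all} and \ref{cusp} now give the two bounds.
\end{proof}

\section{Sparsity of rational points}

We regard number fields as subfields of $\overline\Q\subset\mathbb C$, and write $H$ for the absolute multiplicative height on projective space. In this section subvarieties are irreducible over $\overline\Q$ and may be points. A $K$-point of $V\subset\PP^N$ means a point of $V\cap\PP^N(K)$. We use the determinant method in the following form.

\begin{theorem}[{Broberg \cite{Bro}; see \cite[\S2]{ELV}}]\label{broberg}
Let $V\subset\PP^N$ be a subvariety defined over $K$, of dimension $m\ge1$ and degree $e$. For $\epsilon>0$ and $B\ge1$, the $K$-points of $V$ of height at most $B$ lie on
\[
O\bigl(B^{[K:\Q](m+1)e^{-1/m}+\epsilon}\bigr)
\]
hypersurfaces of degree $O(1)$ that do not contain $V$. The constants depend only on $K$, $N$, $e$ and $\epsilon$.
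\end{theorem}

The next lemma is the induction of \cite{ELV,BM}, stopped at subvarieties of small degree.

\begin{lemma}\label{induction}
Let $V_0\subset\PP^N$ be a subvariety of dimension at most $n$ and degree at most $e$, and let $\rho,\epsilon>0$. For $B\ge1$, the $K$-points of $V_0$ of height at most $B$ lie on
\[
O\bigl(B^{[K:\Q]n(n+3)/(2\rho)+\epsilon}\bigr)
\]
subvarieties $V\subset V_0$, each of which is a point or satisfies $\deg V<\rho^{\dim V}$. The constant depends only on $K$, $N$, $n$, $e$ and $\epsilon$.
\end{lemma}

\begin{proof}
Let $V$ be a subvariety of bounded degree, with $\dim V=m\ge1$ and $\deg V\ge\rho^m$. If $V$ is defined over $K$, then Theorem \ref{broberg} and B\'ezout's theorem cover its $K$-points of height at most $B$ by $O(B^{[K:\Q](m+1)/\rho+\epsilon/n})$ proper subvarieties of bounded degree. Otherwise its $K$-points lie in its intersection with a different conjugate, and $O(1)$ such subvarieties suffice.

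Start with $V_0$ and repeat this step on every variety to which it applies. The dimension drops each time, and $\sum_{m=1}^n(m+1)=n(n+3)/2$.
\end{proof}

\subsection*{Arithmetic model}
We give $X$ and $X^*$ their canonical models over $\Q$, as in \cite[\S5]{Mem}. Their existence needs no coprimality condition on $\eta$, and the proof below works equally for any model over a subfield of $K$. Some multiple $k_0L$ is the pullback of a very ample bundle $\cA$ on $X^*$. This bundle is a log-pluricanonical sheaf, so it is defined over $\Q$. We embed $X^*\subset\PP^N$ by $\cA$ and put $H_L=H^{1/k_0}$. A subvariety $V\subset X^*$ of dimension $m\ge1$ meets $X$, and $\deg V=k_0^m\deg_L(V\cap X)$.

For a positive integer $Q$, call $x\in X(\overline\Q)$ \emph{$Q$-integral} if, at every prime of $\overline\Q$ not dividing $Q$, its reduction in $\PP^N$ differs from the reduction of each cusp.

\subsection*{Compact subvarieties}
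We first show that the points of bounded height on a compact subvariety have few bad primes in total. The use of minors follows Heath-Brown \cite{HB}.

\begin{lemma}\label{primes}
Given $X$, $K$ and an integer $e\ge1$, there is $a>0$ with the following property. Let $V\subset X^*$ be a subvariety of degree at most $e$ that contains no cusp, and let $B\ge2$. Then there is a positive integer $Q\le B^a$ such that all $K$-points of $V$ with $H\le B$ are $Q$-integral.
\end{lemma}

\begin{proof}
Enlarge $K$ so that the cusps are $K$-rational. Let $\Sigma$ be the set of points in question. By finiteness of the class group and the unit theorem, each $x\in\PP^N(K)$ has coordinates in $\OO_K$ all of whose conjugates are $O_K(H(x))$. Let $\mathbf m(x)$ be the vector of monomials of degree $e$ in these coordinates. Choose $x_1,\dots,x_r\in\Sigma$ so that the $\mathbf m(x_i)$ form a basis of the span of $\mathbf m(\Sigma)$.

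Let $c$ be a cusp. As a set, $V$ is cut out by forms of degree $e$, so $\mathbf m(c)$ lies outside this span. The matrix with rows $\mathbf m(c),\mathbf m(x_1),\dots,\mathbf m(x_r)$ therefore has a nonzero minor $\Delta_c\in\OO_K$ of size $r+1$. Its norm is $B^{O(1)}$.

Replacing the first row by the monomials themselves turns this minor into a form $\Phi_c$ over $\OO_K$. It vanishes on $\Sigma$, and $\Phi_c(c)=\Delta_c$. If a point of $\Sigma$ and $c$ have the same reduction at a prime, then that prime divides $\Delta_c$. So we can take $Q=\prod_c|\Nm_{K/\Q}\Delta_c|$.
\end{proof}

Next we construct covers over one fixed number field whose groups are $p$-groups. Fix a prime ideal $\fp\mid\eta$, with residue characteristic $p$.

\begin{lemma}\label{covers}
There is a number field $K_1$ with the following property. For every $\rho>0$ there are a finite $p$-group $G$ and an \'etale $G$-torsor $Y\to X_{K_1}$ such that, if $\phi:Y^*\to X^*_{K_1}$ is the normalization in $Y$, then
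\[
(\phi^*\cA)^m\cdot V\ge\rho^m
\]
for every subvariety $V\subset Y^*_{\overline\Q}$ of dimension $m\ge1$.
\end{lemma}

\begin{proof}
Choose $K_0$ with $X(K_0)\ne\emptyset$. Then $\pi_1(X_{K_0})=\widehat\Gamma\rtimes\Gal(\overline\Q/K_0)$. Let $\Pi$ be the maximal pro-$p$ quotient of $\widehat\Gamma$. It is topologically finitely generated, so its iterated Frattini subgroups $\Pi_1\supset\Pi_2\supset\cdots$ are open and characteristic, and they form a basis of neighborhoods of $1$.

Choose $K_1\supset K_0$ such that $\Gal(\overline\Q/K_1)$ acts trivially on $\Pi/\Pi_1$. By Burnside's theorem, the automorphisms of a finite $p$-group that act trivially on its Frattini quotient form a $p$-group. So the image $G_r$ of $\Gal(\overline\Q/K_1)$ in $\operatorname{Aut}(\Pi/\Pi_r)$ is a $p$-group. Hence $G=(\Pi/\Pi_r)\rtimes G_r$ is a $p$-group and a quotient of $\pi_1(X_{K_1})$. Let $Y$ be the corresponding torsor. Each of its geometric components is the Galois cover of $X$ with group $\Pi/\Pi_r$.

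The group $\Gamma$ acts unipotently on $M/\fp M$, so it acts on $M/\fp^kM$ through a $p$-group. The kernel of this action lies in $\Gamma_1(\fp^k)$. Thus, given $k$, each geometric component of $Y$ is a finite cover of $X_1(\fp^k)$ once $r$ is large. The integral of $\omega^m$ over $V\cap Y$ is at least its integral over the image in $X_1(\fp^k)$. For large $k$, \eqref{degvol} and Theorem \ref{all} therefore give $(\phi^*\cA)^m\cdot V\gg_n|\fp|^{km/n}$. It remains to take $k$ large in terms of $\rho$.
\end{proof}

The following is a version of the theorems of \cite{ELV,BM} in which the set of bad primes may grow with the height.

\begin{proposition}\label{integral}
Fix $X$, $K$ and $a,\epsilon>0$. Uniformly for $B\ge2$ and $1\le Q\le B^a$, the number of $Q$-integral points $x\in X(K)$ with $H(x)\le B$ is $O(B^\epsilon)$.
\end{proposition}

\begin{proof}
Enlarge $K$ to contain $K_1$ and the $p$-th roots of unity. Choose $\rho$ with $[K:\Q]n(n+3)/\rho\le\epsilon$, and take $G$, $Y$ and $\phi$ from Lemma \ref{covers}, with scalars extended to $K$. All constants below are independent of $B$ and $Q$.

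Let $\mathcal X$ be the closure of $X^*$ in $\PP^N_{\OO_K}$ with the closure of the cusps removed. For some integer $Q_0$ divisible by $p$, the torsor $Y$ extends to an \'etale $G$-torsor over $\mathcal X[1/Q_0]$. For each point $x$ to be counted, choose $y\in Y(\overline\Q)$ above it. The rule $\sigma(y)=y\cdot\psi(\sigma)$ defines a homomorphism $\psi:\Gal(\overline\Q/K)\to G$. It is unramified outside the set $S$ of places dividing $QQ_0\infty$.

\smallskip
\emph{The number of homomorphisms.} By Kummer theory, the characters $\Gal(\overline\Q/K)\to\Z/p$ unramified outside $S$ form a space of dimension at most $|S|+O(1)$. By Burnside's basis theorem, that many elements generate the Galois group of the maximal pro-$p$ extension unramified outside $S$. So there are at most $|G|^{|S|+O(1)}$ possibilities for $\psi$. Since $|S|=O(\log B/\log\log B)$ for large $B$, this number is $O(B^\epsilon)$.

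\smallskip
\emph{The points with a given homomorphism.} Let $K_\psi$ be the fixed field of $\ker\psi$. It has bounded degree and is unramified over $K$ outside $S$, so its discriminant is $B^{O(1)}$. By Minkowski's second theorem, it has a $K$-basis $\alpha_1,\dots,\alpha_t$ of algebraic integers whose conjugates have absolute value at most $B^{a'}$. Here $t\le|G|$, and $a'$ does not depend on $\psi$.

Now fix an integer $k\ge a'$ for which $\phi^*\cA^k$ is very ample, and a $K$-basis $\mathbf s=(s_1,\dots,s_R)$ of its sections. The action of $G$ on these sections is given by matrices $\tau(h)\in\operatorname{GL}_R(K)$, for $h\in G$. Trivialize the fiber $\cA^k_x$ over $K$. Then $\mathbf s(y)$ becomes a vector in $K_\psi^R$, and
\[
\sigma(\mathbf s(y))=\mathbf s(y\cdot\psi(\sigma))=\tau(\psi(\sigma))\,\mathbf s(y).
\]
Define a linear map $\iota_\psi:\overline\Q^R\to\overline\Q^{Rt}$ by
\[
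\iota_\psi(w)=\Bigl(\sum_{\sigma\in\Gal(K_\psi/K)}\sigma(\alpha_i)\,\tau(\psi(\sigma))\,w\Bigr)_{1\le i\le t}.
\]
It is injective, because the matrix $(\sigma(\alpha_i))$ is invertible. So $\iota_\psi\circ\mathbf s$ embeds $Y^*_{\overline\Q}$ in $\PP^{Rt-1}$. The degree of the image is independent of $\psi$, and every subvariety of the image of dimension $m\ge1$ has degree at least $(k\rho)^m$.

If $y$ gives rise to $\psi$, then $\iota_\psi(\mathbf s(y))=(\operatorname{Tr}_{K_\psi/K}(\alpha_i\mathbf s(y)))_i$ is a $K$-point. By the bound on the $\alpha_i$ and functoriality of heights,
\[
H(\iota_\psi(\mathbf s(y)))\ll B^{a'}H(\mathbf s(y))\ll B^{a'}H(x)^k\le B^{2k},
\]
uniformly in $\psi$. Apply Lemma \ref{induction} to each component of the image, with $k\rho$ and $\epsilon/(2k)$ in place of $\rho$ and $\epsilon$. All the subvarieties it produces are points. Hence each $\psi$ accounts for
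\[
O\bigl(B^{[K:\Q]n(n+3)/\rho+\epsilon}\bigr)=O(B^{2\epsilon})
\]
points $x$. The total is $O(B^{3\epsilon})$, and $\epsilon$ was arbitrary.
\end{proof}

\subsection*{Counting result}

\begin{theorem}\label{main}
Let $|\eta|>4^n$, let $K$ be a number field, and let $c_n$ be the constant of Theorem~\ref{A}. For every $\epsilon>0$ and $B\ge2$,
\[
N_{\eta,K}(B)\ll B^{\delta+\epsilon},\qquad
\delta=\frac{n(n+3)[K:\Q]}{2c_n|\eta|^{2/n}} .
\]
The implied constant depends on $X_1(\eta)$, the height, $K$ and $\epsilon$.
\end{theorem}

\begin{proof}
The condition $H_L(x)\le B$ means $H(x)\le B^{k_0}$. Apply Lemma \ref{induction} to $X^*\subset\PP^N$ over $K$, with $\rho=k_0c_n|\eta|^{2/n}$. It places the points to be counted on $O(B^{\delta+\epsilon/2})$ subvarieties $V$. Each of these is a point, or has dimension $m\ge1$ and satisfies
\[
\deg_L(V\cap X)<\bigl(c_n|\eta|^{2/n}\bigr)^m .
\]
In the second case $V\cap X$ is compact by Theorem \ref{A}, so $V$ contains no cusp. Its degree is bounded independently of $B$. By Lemma \ref{primes} and Proposition \ref{integral}, it has $O(B^{\epsilon/2})$ $K$-points with $H\le B^{k_0}$, uniformly in $V$. Summing over $V$ proves the theorem.
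\end{proof}

\end{document}
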